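\documentclass[oneside,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\OP}{\operatorname}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Closing and persistence of Reeb chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on every closed contact manifold, Arnold's chord conjecture for a given Legendrian and the Weinstein conjecture hold on a set of contact forms which is $C^0$-open and $C^2$-dense. For every fixed contact form, the Legendrians with a long Reeb chord contain an open and dense set for the Shelukhin--Chekanov--Hofer metric. We also prove a smooth closing lemma for chords in all dimensions: a $C^\infty$-small perturbation of a Legendrian creates arbitrarily long chords with distinct endpoints, unless the nearby Reeb orbits are confined to Lipschitz graphs. In that exceptional case no $C^1$-small perturbation creates such a chord. No assumption is made on fillings, augmentations or periodic orbits.
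\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $(Y^{2n+1},\xi)$, $n\ge1$, is a closed cooriented contact manifold, $\alpha$ is a contact form for $\xi$ with Reeb field $R$ and Reeb flow $\phi^t$, and $\Lambda\subset Y$ is a non-empty closed Legendrian submanifold. A {\bf Reeb chord} of {\bf length} $\ell>0$ is a pair $(x,\ell)$ such that both $x$ and $\phi^\ell(x)$ lie on $\Lambda$. We call it {\bf proper} if $\phi^\ell(x)\neq x$, and {\bf transverse} if $D\phi^\ell(T_x\Lambda)\cap T_{\phi^\ell(x)}\Lambda=0$. A periodic orbit of period $\ell$ is {\bf non-degenerate} if $1$ is not an eigenvalue of $D\phi^\ell|_\xi$ along it.

Arnold's chord conjecture \cite{Arnold}, in the form in which it is now usually stated, predicts that $\Lambda$ always has a chord. The Weinstein conjecture predicts that $\alpha$ always has a periodic orbit. The chord conjecture is a theorem for subcritically fillable manifolds \cite{Mohnke}, in dimension three \cite{HT}, and for boundaries of Liouville domains with vanishing symplectic cohomology \cite{Zhou}. Recent work adds certain cosphere bundles \cite{GZ,BC} and many manifolds with a positive loop of contactomorphisms \cite{Shelukhin26}. In higher dimensions each of these proofs relies on a global invariant of a special contact manifold. We are interested in what can be said for an arbitrary one.

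We measure perturbations in two ways. Contact forms for $\xi$ are written $e^g\alpha$, and the {\bf $C^k$-topology} on them is the $C^k$-topology on the smooth functions $g$. A Legendrian isotopy class carries the {\bf Shelukhin--Chekanov--Hofer metric} \cite{Shelukhin17,RZ}
$$\delta_\alpha(\Lambda,\Lambda')=\inf\left\{\int_0^1\max_Y|H_t|\,dt\right\},$$
where the infimum runs over the contact Hamiltonians whose time-one map takes $\Lambda$ to $\Lambda'$. Dimitroglou Rizell and Sullivan proved that $\delta_\alpha$ is non-degenerate \cite[Theorem 1.5]{DRS}.

Here is an overview of the results. All of them hold in every closed contact manifold.
\begin{itemize}
\item Theorem \ref{thm:main} shows that chords exist on an open and dense set, whether one varies the contact form or the Legendrian.
\item Theorem \ref{thm:closing} is a $C^\infty$ closing lemma for chords. It identifies exactly when a proper chord can be created by perturbing $\Lambda$.
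\item Corollary \ref{cor:generic} deduces the $C^\infty$-generic chord conjecture for transitive Reeb flows, and for those with dense non-degenerate periodic orbits.
\item Theorem \ref{thm:holder} shows that just below $C^1$ the closing lemma has no exceptions.
\item Theorem \ref{thm:stable} shows that non-degenerate chords and orbits of any length survive $C^0$-small changes of the contact form.
\end{itemize}

\begin{thm}[Main Theorem]
\label{thm:main}
Fix $T>0$.
\begin{enumerate}
\item For every closed Legendrian $\Lambda$ there is a set of contact forms for $\xi$, open in the $C^0$-topology and dense in the $C^2$-topology, each of which has a periodic Reeb orbit and a chord of $\Lambda$ of length greater than $T$.
\item For every contact form $\alpha$, every isotopy class of closed Legendrians contains a subset, open and dense for $\delta_\alpha$, each member of which has a chord of length greater than $T$.
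\end{enumerate}
\end{thm}

Neither a $C^0$-small change of $\alpha$ nor a $\delta_\alpha$-small change of $\Lambda$ gives any control on individual Reeb trajectories. The openness in Theorem \ref{thm:main} is thus a rigidity statement, and we prove it with holomorphic curves. The density comes from recurrence.

To state the closing lemma, we identify a neighborhood of $\Lambda$ with
$$\Sigma_{\delta_0}\times[-\epsilon_0,\epsilon_0]_z,\qquad \Sigma_\delta=\{(q,p)\in T^*\Lambda;\ |p|<\delta\},\qquad \alpha=dz-p\,dq,$$
and write $\Sigma_\delta$ also for the local cross-section $\Sigma_\delta\times\{0\}$. We embed $\Lambda$ in some $\R^N$ and use the induced metric, so that $q$ and $p$ both become vectors of $\R^N$.

\begin{defn}
\label{def:graphical}
The Reeb flow is {\bf graphical at $\Lambda$} if there are $\delta,C>0$ such that
\begin{equation}
\label{eq:cone}
|q-q'|\le C|p-p'|
\end{equation}
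for all points $(q,p),(q',p')\in\Sigma_\delta$ that lie on a common Reeb orbit.
\end{defn}

This is a strong form of integrability, since it is imposed on every orbit near $\Lambda$ and for all times. The next theorem shows that it does not depend on the choices made above.

\begin{thm}[Smooth closing lemma for chords]
\label{thm:closing}
The following are equivalent.
\begin{enumerate}
\item The Reeb flow is not graphical at $\Lambda$.
\item $\Lambda$ is a $C^1$-limit of Legendrians that have a proper chord.
\item For every $T$, $\Lambda$ is a $C^\infty$-limit of Legendrians that have a transverse proper chord of length greater than $T$.
\end{enumerate}
Moreover, for every contact form, a $C^\infty$-generic closed Legendrian either has transverse proper chords of arbitrarily large length, or is a Legendrian at which the flow is graphical. In particular it has either no chords or infinitely many.
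\end{thm}

Here ``generic'' refers to a countable intersection of open dense sets, and chords that go several times around a periodic orbit are counted separately.

The equivalence of (2) and (3) says that no regularity is lost in closing a chord. For periodic orbits the situation is quite different. The closing lemma of Pugh and Robinson \cite{PR} holds for $C^2$-small perturbations of the Hamiltonian. Irie's $C^\infty$ closing lemma \cite{Irie} is three-dimensional, and its extension to all higher dimensional contact manifolds is open; see \cite[Section 1.6]{Hutchings}.

\begin{cor}
\label{cor:generic}
Suppose that the Reeb flow is graphical at $\Lambda$. Then, for $\delta>0$ small:
\begin{enumerate}
\item the closure of any Reeb orbit meets $\Sigma_\delta$ in a set of Hausdorff dimension at most $n$; and
\item every periodic orbit that meets $\Sigma_\delta$ is degenerate.
\end{enumerate}
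Consequently, if the Reeb flow has a dense orbit, or if its non-degenerate periodic orbits are dense, then a $C^\infty$-generic closed Legendrian has infinitely many transverse proper chords.
\end{cor}

The corollary applies, for example, to every ergodic Reeb flow. For a general Reeb flow we have the following substitute.

\begin{thm}
\label{thm:holder}
For every $\alpha$ and $\Lambda$ there are Legendrians $\Lambda_k$, isotopic to $\Lambda$, such that:
\begin{enumerate}
\item $\Lambda_k\to\Lambda$ for $\delta_\alpha$ and, as embeddings, in the H\"older topology $C^{0,\beta}$ for every $\beta<1$;
\item each $\Lambda_k$ has a chord, but none of length less than $\epsilon_0$.
\end{enumerate}
\end{thm}

The lower bound on the length is what gives this statement content, because a small Reidemeister move always creates a short chord. Finally, the openness in Theorem \ref{thm:main}(1) is a consequence of the following.

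\begin{thm}
\label{thm:stable}
Suppose that $\alpha$ has a transverse chord of $\Lambda$ (resp.\ a non-degenerate periodic orbit) of length $\ell$. For every $\epsilon>0$ there is a $\kappa>0$ such that, whenever $\|g\|_{C^0}<\kappa$, the form $e^g\alpha$ has a chord of $\Lambda$ (resp.\ a periodic orbit) of length in $(\ell-\epsilon,\ell+\epsilon)$.
\end{thm}

\begin{rem}
\label{rem:short}
These results fall short of the chord conjecture, and also of its full $C^\infty$-generic version. For the latter, the remaining case is that of a closed Legendrian at which the flow is graphical. Section \ref{sec:examples} shows that such Legendrians exist, and that locally the flow can be graphical and aperiodic at the same time. We do not know whether a closed Legendrian can remain without chords under all $C^\infty$-small perturbations.
\end{rem}

The closing argument moves the Legendrian and leaves the flow alone. A perturbation of the flow acts on an orbit each time that the orbit crosses its support, and this is the usual obstacle to smooth closing. A perturbation of $\Lambda$ only has to pass through two prescribed points, which a quadratic polynomial achieves.

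In Section \ref{sec:prelim} we prove this interpolation lemma. Section \ref{sec:closing} contains the proofs of Theorem \ref{thm:closing}, Corollary \ref{cor:generic} and Theorem \ref{thm:holder}. In Section \ref{sec:persistence} we establish the persistence of chords and orbits, including Theorem \ref{thm:stable}. Theorem \ref{thm:main} is proved in Section \ref{sec:proofs}, and Section \ref{sec:examples} treats two examples.

\begin{rem}
\label{rem:credit}
Several ingredients are borrowed. The $C^2$-density of forms with a periodic orbit is due to Pugh and Robinson \cite{PR}. Lemma \ref{lem:clean} is a local version of a theorem of Usher on transverse Lagrangian intersections \cite{Usher}, and its proof follows the Floer continuation arguments of Chekanov and Oh \cite{Chekanov,Oh97}. Treating the period as an extra coordinate is standard in Rabinowitz Floer theory \cite{AM}. Proposition \ref{prop:hofer} is an application of the barcode invariance theorem of \cite{DRS}. Robust existence of chords between two different Legendrians, in manifolds where Legendrian contact homology is available, was studied by Entov and Polterovich \cite{EP}. Proofs of the two conjectures in general have been announced in preprints, for instance \cite{Oh24}; nothing here depends on them.
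\end{rem}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Nearby Legendrians}
In the neighborhood fixed above, the Reeb field is $\partial_z$. The Legendrians that are $C^k$-close to $\Lambda$, $k\ge1$, are the graphs
$$j^1f=\{(q,\nabla f(q),f(q));\ q\in\Lambda\}$$
of the functions $f\colon\Lambda\to\R$ that are $C^{k+1}$-small. In particular the closed Legendrians form a Baire space in the $C^\infty$-topology. If $f$ is $C^\infty$-small, then $j^1f$ is the image of $\Lambda$ under a $C^\infty$-small contact isotopy.

A chord $(x,\ell)$ is transverse precisely when the map $\Lambda\times\R\to Y$, $(y,t)\mapsto\phi^t(y)$, is transverse to $\Lambda$ at $(x,\ell)$. Transverse chords therefore persist under $C^1$-small perturbations of $\Lambda$.

The Reeb flow preserves the finite volume $\alpha\wedge(d\alpha)^n$. By the Poincar\'e recurrence theorem, its recurrent points are dense.

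\subsection{Interpolation through two points}

\begin{lem}
\label{lem:twopoint}
Let $(q,p),(q',p')\in T^*\Lambda$ with $q\ne q'$. There is a function $f\colon\Lambda\to\R$ with $\nabla f(q)=p$ and $\nabla f(q')=p'$ which satisfies
$$\|f\|_{C^k}\le C_k\left(|p|+\frac{|p-p'|}{|q-q'|}\right)$$
for every $k$. The constants $C_k$ depend only on $\Lambda\subset\R^N$.
\end{lem}

\begin{proof}
Put $u=q'-q$ and $w=p'-p$. The symmetric matrix
$$A=\frac{wu^T+uw^T}{|u|^2}-\frac{\langle u,w\rangle}{|u|^4}\,uu^T$$
satisfies $Au=w$ and $\|A\|\le3|w|/|u|$. The polynomial
$$F(y)=\langle p,y-q\rangle+\tfrac12\langle A(y-q),y-q\rangle$$
has gradient $p$ at $q$ and gradient $p'$ at $q'$. These two vectors are tangent to $\Lambda$ at the respective points, so they are also the gradients of $f=F|_\Lambda$. The estimate holds because $F$ has degree at most two and $\Lambda$ is compact.
\end{proof}

\subsection{Transversality}

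\begin{lem}
\label{lem:transverse}
If $(x,\ell)$ is a proper chord of $\Lambda$, then $\Lambda$ is a $C^\infty$-limit of Legendrians for which $(x,\ell)$ is a transverse proper chord.
\end{lem}

\begin{proof}
Take $f$ supported near $x$, away from $y=\phi^\ell(x)$, and with $f(x)=0$ and $\nabla f(x)=0$. Then $j^1f$ contains $x$ and agrees with $\Lambda$ near $y$. As the Hessian of $f$ at $x$ varies, the tangent space of $j^1f$ at $x$ runs through all Lagrangian subspaces of $\xi_x$ near $T_x\Lambda$. Those that are transverse to the Lagrangian subspace $D\phi^{-\ell}(T_y\Lambda)$ are dense.
\end{proof}

\section{Proofs of the closing lemmas}
\label{sec:closing}

\subsection{Proof of Theorem \ref{thm:closing}}

We first show that one proper chord produces long ones.

\begin{lem}
\label{lem:long}
If $\Lambda$ has a proper chord then, for every $T$, it is a $C^\infty$-limit of Legendrians that have a proper chord of length greater than $T$.
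\end{lem}

\begin{proof}
Let the chord have length $\ell$ and run from $x=(q,0,0)$ to $y=(q',0,0)$, where $q\neq q'$. By recurrence there are points $x_k\to x$ and times $t_k\to\infty$ with $\phi^{t_k}(x_k)\to x$. Then $y_k=\phi^{t_k+\ell}(x_k)\to y$.

Write $x_k=(q_k,p_k,z_k)$ and $y_k=(q_k',p_k',z_k')$. We have $p_k,p_k'\to0$, while $|q_k-q_k'|$ is bounded away from zero. Lemma \ref{lem:twopoint} gives functions $f_k\to0$ in $C^\infty$ with $\nabla f_k(q_k)=p_k$ and $\nabla f_k(q_k')=p_k'$. The points of $j^1f_k$ over $q_k$ and $q_k'$ differ from $x_k$ and $y_k$ by small translations in $z$, that is, along the Reeb flow. They are thus the endpoints of a proper chord of length $t_k+\ell+o(1)$.
\end{proof}

\noindent (1)$\Rightarrow$(3): Since the flow is not graphical, for every large $k$ there are points $(q_k,p_k),(q_k',p_k')\in\Sigma_{1/k}$ on a common orbit with
$$|q_k-q_k'|>k\,|p_k-p_k'|.$$
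In particular $q_k\ne q_k'$. The functions $f_k$ given by Lemma \ref{lem:twopoint} satisfy $\|f_k\|_{C^j}\le 2C_j/k$ for all $j$. The points of $j^1f_k$ over $q_k$ and $q_k'$ are distinct and lie on one Reeb orbit, so there is a proper chord from one of them to the other. Hence $\Lambda$ is a $C^\infty$-limit of Legendrians with a proper chord. Now apply Lemma \ref{lem:long}, and then Lemma \ref{lem:transverse}, to each of these.

\smallskip
\noindent (3)$\Rightarrow$(2): This is immediate.

\smallskip
\noindent (2)$\Rightarrow$(1): Suppose that \eqref{eq:cone} holds on $\Sigma_\delta$. The intrinsic and the Euclidean distance on $\Lambda$ are comparable. Hence, if $f$ is sufficiently $C^2$-small, then $|f|<\epsilon_0$, $|\nabla f|<\delta$, and
$$|\nabla f(q)-\nabla f(q')|\le\frac1{2C}|q-q'|\qquad\text{for all }q,q'\in\Lambda.$$
Consider a chord of $j^1f$ with endpoints over $q$ and $q'$. The points $(q,\nabla f(q))$ and $(q',\nabla f(q'))$ of $\Sigma_\delta$ lie on a common orbit, so \eqref{eq:cone} gives $|q-q'|\le\frac12|q-q'|$. Thus $q=q'$, and the chord is not proper.

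\smallskip
It remains to prove the generic statement. Let $\mathcal G$ be the set of closed Legendrians at which the flow is graphical. By the equivalence, $\mathcal G$ is the $C^\infty$-interior of the set of Legendrians without proper chords. Let $\mathcal O_k$ be the open set of Legendrians with a transverse proper chord of length greater than $k$. By (3), the closure of $\mathcal O_k$ contains the complement of $\mathcal G$. So each $\mathcal G\cup\mathcal O_k$ is open and dense, and the intersection of these sets is $\mathcal G\cup\bigcap_k\mathcal O_k$. Finally, any chord of a member of $\mathcal G$ is a periodic orbit, and its iterates give infinitely many chords. \qed

\subsection{Proof of Corollary \ref{cor:generic}}

Fix $q_0\in\Lambda$, and let $\pi\colon\R^N\to T_{q_0}\Lambda$ be the orthogonal projection. For $q$ in a small ball around $q_0$, the space $T_q\Lambda$ is the graph of a linear map $B(q)\colon T_{q_0}\Lambda\to (T_{q_0}\Lambda)^\perp$. We may assume that $\|B(q)\|\le1$ and that $q\mapsto B(q)$ has a Lipschitz constant $K$ independent of $q_0$. For points of $\Sigma_\delta$ over this ball we get
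$$|p-p'|\le2|\pi p-\pi p'|+K\delta|q-q'|.$$
Shrink $\delta$ so that $CK\delta\le1/2$. For two such points on a common orbit, \eqref{eq:cone} then yields
\begin{equation}
\label{eq:graph}
|q-q'|\le4C\,|\pi p-\pi p'|.
\end{equation}

(1): Let $O$ be an orbit. Because of the flow box, every point of $\overline O\cap\Sigma_\delta$ is a limit of points of $O\cap\Sigma_\delta$, so \eqref{eq:graph} also holds on $\overline O\cap\Sigma_\delta$. Locally this set is therefore the image of a subset of $T_{q_0}\Lambda\cong\R^n$ under a Lipschitz map.

(2): Let a periodic orbit pass through $w_0=(q_0,p_0)\in\Sigma_\delta$, and let $P$ be the germ of its Poincar\'e map at $w_0$. Apply \eqref{eq:graph} to $w$ and $P(w)$, and let $w\to w_0$. Every vector $v$ in the image of $DP-\id$ then satisfies $|dq(v)|\le4C|d(\pi p)(v)|$. As $(q,\pi p)$ are local coordinates on $\Sigma_\delta$, the map $DP-\id$ is not surjective. The orbit is degenerate.

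A dense orbit contradicts (1), since $\dim\Sigma_\delta=2n>n$. Dense non-degenerate periodic orbits contradict (2). In both cases $\mathcal G=\emptyset$, and Theorem \ref{thm:closing} gives the last claim. \qed

\subsection{Proof of Theorem \ref{thm:holder}}

Choose Darboux coordinates on $\Sigma_{\delta_0}$ near a point of $\Lambda$, in which $\Lambda$ is $\R^n\subset\C^n$. Write $B_r$ for the ball of small radius $r$ about the origin. By recurrence there are $w,w'\in B_r$, possibly equal, with $w'=\phi^t(w)$ for some $t>2\epsilon_0$.

Choose a skew-Hermitian matrix $A$ with $\|A\|\le\pi$ and $w'-w\in e^A\R^n$. The affine isotopy $v\mapsto sw+e^{sA}v$, $s\in[0,1]$, keeps $B_{2r}$ inside $B_{3r}$. Its time-one map takes $B_{2r}\cap\R^n$ to a disk that contains $w$ and $w'$. It is generated by polynomials of degree at most two, which we normalize to vanish at the origin and cut off between $B_{3r}$ and $B_{4r}$. The resulting Hamiltonian $h_s$ satisfies
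$$|D^jh_s|\le c\,r^{2-j},\qquad j=0,1,2,$$
with $c$ independent of $r$.

This Hamiltonian isotopy lifts to a contact isotopy generated by the $z$-independent contact Hamiltonian $\pm h_s$, which moves the $z$-coordinate by $O(r^2)$. We cut the lift off near $z=\pm\epsilon_0$, and let $\Lambda^r$ be the image of $\Lambda$ at time one. Then $\delta_\alpha(\Lambda,\Lambda^r)\le cr^2$. As $r\to0$ the embeddings converge uniformly and have bounded first derivatives, so they converge in $C^{0,\beta}$ for every $\beta<1$.

The points of $\Lambda^r$ over $w$ and $w'$ are joined by a chord of length $t+O(r^2)>0$. On the other hand $\Lambda^r$ projects injectively to $\Sigma_{\delta_0}$ and lies in $\{|z|<\epsilon_0/4\}$. Every chord must therefore leave the flow box and re-enter it, and so has length greater than $\epsilon_0$. Take $\Lambda_k=\Lambda^{r_k}$ with $r_k\to0$. \qed

\section{The persistence of chords and orbits}
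\label{sec:persistence}

\subsection{Clean Lagrangian intersections}

Symplectizations are not geometrically bounded, so we need a persistence statement that makes no assumption at infinity. Write $\|G\|_{\OP{osc}}=\int_0^1(\max G_t-\min G_t)\,dt$.

\begin{lem}
\label{lem:clean}
Let $L_0,L_1$ be properly embedded Lagrangian submanifolds of a symplectic manifold $(M,\omega)$, with $L_0\cap L_1$ compact. Assume that $L_0\cap L_1$ has a connected component $Z$, open in $L_0\cap L_1$, along which the intersection is clean. For every compact $K\subset M$ there is an $\hbar>0$ such that
$$\phi^1_G(L_0)\cap L_1\neq\emptyset$$
for all Hamiltonians $G_t$ that are supported in $K$ and satisfy $\|G\|_{\OP{osc}}<\hbar$.
\end{lem}

\begin{proof}
Enlarge $K$ so that its interior contains $L_0\cap L_1$. Fix a compact neighborhood $K'$ of $K$, a compatible almost complex structure $J$, and a point $x_0\in Z$. For $\varrho\ge0$ let $\beta_\varrho\colon\R\to[0,1]$ be a smooth family of functions supported in $[-\varrho-1,\varrho+1]$, non-decreasing for $s\le0$ and non-increasing for $s\ge0$. We require that $\beta_0=0$, and that $\beta_\varrho=1$ on $[-\varrho,\varrho]$ when $\varrho\ge1$.

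Let $\mathcal M_\varrho$ be the space of finite energy maps $u\colon\R\times[0,1]\to M$ with
\begin{gather*}
\partial_su+J\bigl(\partial_tu-\beta_\varrho(s)X_{G_t}(u)\bigr)=0,\qquad u(s,0)\in L_0,\quad u(s,1)\in L_1,\\
u(-\infty)=x_0,\qquad u(+\infty)\in Z,
\end{gather*}
that are homotopic to the constant map through maps with these boundary and limit conditions. Such maps have zero symplectic area, so the usual energy identity gives
$$E(u)=\int|\partial_su|^2\,ds\,dt\le\|G\|_{\OP{osc}}<\hbar.$$
We claim that, for $\hbar$ small, $\bigcup_{\varrho\le\varrho_0}\mathcal M_\varrho$ is compact for every $\varrho_0$. The three smallness conditions below do not depend on $G$ or $\varrho$.

\emph{Confinement.} Balls of a fixed small radius centered on $\partial K'$ are disjoint from $K$, and each of them meets at most one of $L_0$ and $L_1$. In such a ball $u$ is $J$-holomorphic. If $u$ met $\partial K'$, the monotonicity lemma \cite{Sikorav} would bound $E(u)$ from below by a positive constant. For $\hbar$ small, $u$ therefore takes values in $K'$.

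\emph{Bubbling.} The areas of the non-constant $J$-holomorphic spheres in $K'$, and of such disks with boundary on $L_0$ or on $L_1$, have a positive lower bound. We take $\hbar$ below it.

\emph{Breaking.} The map $u$ is $J$-holomorphic for $|s|\ge\varrho+1$. By the mean value inequality \cite[Section 4.3]{MS}, we have $|du|\le c\sqrt\hbar$ for $|s|\ge\varrho+2$. For these $s$ the path $u(s,\cdot)$ is short and joins $L_0$ to $L_1$, so it lies close to $L_0\cap L_1$. Since $Z$ is open and closed in $L_0\cap L_1$, and both limits of $u$ lie in $Z$, continuity in $s$ forces all these paths into a small neighborhood of $Z$. There, $J$-holomorphic half-strips of small energy converge exponentially, with uniform constants, because the intersection is clean \cite{Pozniak}. This proves the claim.

The space $\mathcal M_0$ consists of the constant map $x_0$. At a constant map into a clean intersection, the linearized operator is surjective and has kernel $T_{x_0}Z$ \cite{Pozniak}. The constraint $u(-\infty)=x_0$ removes this kernel. So the $\mathcal M_\varrho$ are the zero sets of a family of Fredholm sections of index zero, and $\mathcal M_0$ is a single regular point. By compactness and the invariance of the mod $2$ degree, $\mathcal M_\varrho\neq\emptyset$ for all $\varrho$.

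Pick $u_\varrho\in\mathcal M_\varrho$, $\varrho\ge1$. There is an $s_\varrho\in[-\varrho,\varrho]$ for which $x_\varrho=u_\varrho(s_\varrho,\cdot)$ satisfies
$$\int_0^1|\dot x_\varrho-X_{G_t}(x_\varrho)|^2\,dt\le\frac{\hbar}{2\varrho}.$$
These paths lie in $K'$. As $\varrho\to\infty$, a subsequence converges to a trajectory of $X_{G_t}$ from $L_0$ to $L_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

We may assume that $\epsilon<\min\{1,\ell\}$ and $\|g\|_{C^0}<1/2$. Equip $SY=(0,\infty)_r\times Y$ with the symplectic form $d(r\alpha)$, and use the convention $\iota_{X_H}\omega=-dH$. The Hamiltonian flow $\psi_g^t$ of
$$H_g=re^{-g}$$
commutes with scaling in $r$ and covers the Reeb flow of $e^g\alpha$.

Let $\mathbb T=(\R/P\Z)^2$, where $P=\ell+10$, have coordinates $(t,E)$ and area form $dE\wedge dt$. Choose the following.
\begin{itemize}
\item A smooth function $\tau\colon\R/P\Z\to\R$ with $\tau(t)=t$ on $[\ell-\epsilon,\ell+\epsilon]$.
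\item A smooth non-decreasing function $\rho\colon(0,\infty)\to[-1,1]$, locally constant outside $[1/4,2]$, with $\rho(r)=r-1$ on $[1/2,3/2]$.
\item An embedded circle $\gamma\subset(\ell-\epsilon,\ell+\epsilon)\times[-1/8,1/8]\subset\mathbb T$ which agrees with $\{E=0\}$ near the point $(\ell,0)$.
\end{itemize}
The Hamiltonian $K_g=\tau(t)\rho(H_g)$ on $SY\times\mathbb T$ has the complete flow
$$\Phi^s_g(y,t,E)=\Bigl(\psi_g^{\,s\tau(t)\rho'(H_g(y))}(y),\ t,\ E-s\tau'(t)\rho(H_g(y))\Bigr).$$
The isotopy $(\Phi_0^s)^{-1}\Phi_g^s$ is generated by $G_s=(K_g-K_0)\circ\Phi_0^s$. Since $\Phi^s_0$ preserves $r$, we have
\begin{equation}
\label{eq:G}
\OP{supp}G_s\subset\{1/8\le r\le4\},\qquad |G_s|\le c\,\|g\|_{C^0},
\end{equation}
for a constant $c$ independent of $g$.

\subsubsection{Chords}
Put $L_0=\bigl((0,\infty)\times\Lambda\bigr)\times\gamma$ and $L_1=(\Phi^1_0)^{-1}(L_0)$.

Suppose that $(y,t,E)\in L_0$ is mapped into $L_0$ by $\Phi^1_g$. Then $t\in(\ell-\epsilon,\ell+\epsilon)$, and comparing $E$-coordinates gives $|\rho(H_g(y))|\le1/4$. Hence $H_g(y)\in[3/4,5/4]$ and $\rho'(H_g(y))=1$. It follows that $y$ and $\psi^t_g(y)$ both lie over $\Lambda$, so $e^g\alpha$ has a chord of length $t$. For $g=0$ the same computation shows that $L_0\cap L_1$ is compact.

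The given chord $(x,\ell)$ defines the point $((1,x),\ell,0)\in L_0\cap L_1$. A tangent vector of $L_0$ at this point has the form $(\dot r,v,\dot t,0)$ with $v\in T_x\Lambda$. Its image under $D\Phi_0^1$ is
$$\bigl(\dot r,\ D\phi^\ell(v)+\dot t\,R,\ \dot t,\ -\dot r\bigr).$$
If the image is tangent to $L_0$, then $\dot r=0$. Applying $\alpha$ gives $\dot t=0$, and then $v=0$ because the chord is transverse. So $L_0$ and $L_1$ meet transversely at this point.

By \eqref{eq:G} and Lemma \ref{lem:clean}, $(\Phi_0^1)^{-1}\Phi^1_g(L_0)$ meets $L_1$ once $\|g\|_{C^0}$ is small. This means that $\Phi^1_g(L_0)$ meets $L_0$, and we have seen that this gives the required chord.

\subsubsection{Periodic orbits}
Now work in $SY\times\overline{SY}\times\mathbb T$, where the bar reverses the symplectic form, and let $\Phi^s_g$ act trivially on the middle factor. Put $L_0=\Delta\times\gamma$, where $\Delta$ is the diagonal, and $L_1=(\Phi^1_0)^{-1}(L_0)$. As before, $L_0\cap L_1$ is compact, and a point of $\Phi_g^1(L_0)\cap L_0$ gives a periodic orbit of $e^g\alpha$ with period in $(\ell-\epsilon,\ell+\epsilon)$.

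The given orbit defines a circle $Z\subset L_0\cap L_1$ at $r=1$, $t=\ell$, $E=0$. Along $Z$ the common tangent vectors satisfy $\dot r=0$ and $D\phi^\ell(v)+\dot t\,R=v$. Hence $\dot t=0$ and, by non-degeneracy, $v\in\R R$. The intersection is therefore clean along $Z$. Moreover $Z$ is open in $L_0\cap L_1$, because a non-degenerate fixed point of a Poincar\'e map is isolated.

To obtain compact support, multiply $G_s$ by a compactly supported function of the coordinate $r_2$ of the middle factor, equal to $1$ near $[1/8,4]$. The new flow preserves $r_2$, and $r=r_2$ on $L_0$. So it agrees with the old flow on the points of $L_0$ with $r\in[1/8,4]$, and both flows fix the remaining points of $L_0$. Lemma \ref{lem:clean} finishes the proof. \qed

\subsection{Persistence under a Legendrian isotopy}

A $\delta_\alpha$-small isotopy may have an arbitrarily large conformal factor, so its lift to $SY$ is not controlled as in \eqref{eq:G}. We use the following results of Dimitroglou Rizell and Sullivan instead; the numbering is that of the arXiv version of \cite{DRS}.

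Let $\Lambda_0,\Lambda_1$ be disjoint closed Legendrians. A chord from $\Lambda_0$ to $\Lambda_1$ is assigned its length as {\bf action}, and a chord in the opposite direction minus its length. Let $l>0$ be smaller than the length of every periodic orbit, and of every chord from $\Lambda_i$ to itself. The Chekanov--Eliashberg algebras below level $l$ are then trivial, and hence augmented. Fix a window $[a,b)$ in which the mixed chords are transverse. Move $\Lambda_1$, and then $\Lambda_0$, by generic contact isotopies with Hamiltonians $H_t$ of total oscillation less than $l-(b-a)$.

By \cite[Theorem 4.8]{DRS}, the mixed chords with action in $[a,b)$ generate a piecewise continuous family of filtered complexes. By \cite[Proposition 2.4 and Lemma 5.1]{DRS}, its barcode evolves according to these rules.
\begin{itemize}
\item The finite endpoints of the bars are actions of mixed chords, and they move with speed at most $\max|H_t|$.
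\item A bar of length zero may appear or disappear.
\item An infinite bar may appear or disappear when its starting point is on the boundary of the window.
\item When one endpoint of a finite bar leaves the window, the bar is replaced by an infinite bar that starts at the other endpoint. The reverse change may also occur.
\end{itemize}

\begin{prop}
\label{prop:hofer}
Suppose that $\Lambda$ has a transverse chord of length $\ell$, and that no other chord has length in some neighborhood of $\ell$. For all sufficiently small $\kappa>0$, every $\Lambda'$ with $\delta_\alpha(\Lambda,\Lambda')<\kappa$ has a chord of length in $[\ell-2\kappa,\ell+2\kappa]$.
\end{prop}

\begin{proof}
Let $l>0$ be smaller than all periods and all chord lengths of $\Lambda$. Choose $0<\eta<l/2$ such that the given chord is the only one with length in $(\ell-2\eta,\ell+2\eta)$, and let $\kappa<\eta/8$.

The Legendrians $\Lambda_0=\phi^{\ell-\eta}(\Lambda)$ and $\Lambda_1=\Lambda$ are disjoint. Their mixed chords of action $a>0$ correspond to the chords of $\Lambda$ of length $\ell-\eta+a$. In the window $[\eta/2,3\eta/2)$ the complex thus has one generator, and its barcode is the single bar $[\eta,\infty)$.

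Take a Hamiltonian with $\int\max|H_t|\,dt<\kappa$ that moves $\Lambda$ to $\Lambda'$. Use it first to move $\Lambda_1$ to $\Lambda'$. Then use its conjugate by $\phi^{\ell-\eta}$, which has the same size, to move $\Lambda_0$ to $\phi^{\ell-\eta}(\Lambda')$. The total oscillation is less than $4\kappa<l-\eta$, so the rules above apply after an arbitrarily small perturbation.

Let $m(t)<2\kappa$ be the integral of $\max|H|$ up to time $t$ of the combined isotopy. We claim that at every time there is a bar such that:
\begin{itemize}
\item one of its endpoints is within $m(t)$ of $\eta$; and
\item the other one is either $+\infty$ or within $m(t)$ of the boundary of the window.
\end{itemize}
This is true initially, and it is preserved by the first and the last rule. Since $m(t)<\eta/4$, such a bar has positive length and its first endpoint stays away from the boundary of the window. So the other two rules cannot remove it.

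At the final time there is therefore a mixed chord with action within $2\kappa$ of $\eta$. Letting the perturbation tend to zero and using the compactness of $\Lambda'$, we obtain a chord of $\Lambda'$ with length within $2\kappa$ of $\ell$.
\end{proof}

\section{Proof of Main Theorem \ref{thm:main}}
\label{sec:proofs}

\subsection{Varying the contact form}

By Theorem \ref{thm:stable}, a form that has a non-degenerate periodic orbit and a transverse chord of $\Lambda$ longer than $T$ has a $C^0$-neighborhood consisting of forms with the required properties. It suffices to show that such forms are $C^2$-dense, and then to take the union of their neighborhoods.

Fix $\alpha$ and $x\in\Lambda$, and pick a recurrent point close to $x$. The closing lemma of Pugh and Robinson \cite{PR} says that a recurrent point on a compact energy level can be made periodic by a $C^2$-small perturbation of the Hamiltonian. Apply it to the function $r$ on $SY$. The perturbed level set through the periodic point is a graph $\{r=e^g\}$ with $g$ small in $C^2$. Thus $e^g\alpha$ has a periodic orbit that passes close to $x$. A further $C^2$-small change of $g$ along the orbit makes it non-degenerate \cite{Robinson}. The orbit then survives when $g$ is approximated by a smooth function.

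After pulling back by a $C^\infty$-small contactomorphism, we obtain a smooth form $\alpha'$, as $C^2$-close to $\alpha$ as we wish, with a non-degenerate periodic orbit through $x$. By Corollary \ref{cor:generic}(2), the Reeb flow of $\alpha'$ is not graphical at $\Lambda$. By Theorem \ref{thm:closing} there is a contactomorphism $\chi$, arbitrarily $C^\infty$-close to the identity, such that $\chi(\Lambda)$ has a transverse $\alpha'$-chord longer than $T$. The form $\chi^*\alpha'$ has both of the required features.

\subsection{Varying the Legendrian}

By Proposition \ref{prop:hofer}, it suffices to approximate any $\Lambda$, in the metric $\delta_\alpha$, by Legendrians that satisfy the hypothesis of that proposition with $\ell>T$. Recall that $C^\infty$-small perturbations are $\delta_\alpha$-small.

We first create a proper chord. Take a strict Darboux chart in which $\Lambda=\{p=0,\ z=0\}$. Compactly supported contact isotopies act transitively on pairs of distinct points of $\R^{2n+1}$, so one of them takes two points of this plane to two points of the $z$-axis. Its conjugate by the dilation $(q,p,z)\mapsto(rq,rp,r^2z)$ is supported in the chart when $r$ is small, and it has a Hamiltonian of size $O(r^2)$. The image of $\Lambda$ has a proper chord.

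By Lemmas \ref{lem:long} and \ref{lem:transverse}, a further small perturbation gives a transverse proper chord of length $\ell>T$. The set of periods of $\alpha$ is closed and has measure zero; see for example \cite[Lemma 2.2]{Irie}, whose proof by Sard's theorem works in every dimension. Pushing the Legendrian along the Reeb flow near one endpoint of the chord changes $\ell$ by any prescribed small amount. We may therefore assume that $\ell$ lies in the interior of a compact interval $I\subset(T,\infty)$ that contains no period. For this Legendrian and all others, every chord with length in $I$ is proper.

The $1$-jets of a function at two distinct points can be varied independently. By the parametric transversality theorem, after a generic small perturbation all chords with length in $I$ are transverse. They are then finite in number, and the chord found above is still among them.

Finally, passing to $j^1f$ changes the length of a transverse chord from $x$ to $y$ by $f(y)-f(x)$, to first order. Two different chords of the same length have different starting points, so for proper chords these two linear functionals of $f$ are different. After one more generic perturbation the chords with length in $I$ thus have pairwise distinct lengths. The hypothesis of Proposition \ref{prop:hofer} now holds. \qed

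\section{Two examples of graphical flows}
\label{sec:examples}

\subsection{The standard Legendrian $\RP^n$}

Equip $\RP^{2n+1}$ with the round contact form. Its Reeb orbits are the fibers of the projection to $\CP^n$. The standard Legendrian $\RP^n$ projects diffeomorphically onto the real locus of $\CP^n$, so $\Sigma_\delta$ projects injectively when $\delta$ is small. Two points of $\Sigma_\delta$ on a common orbit are then equal, and the flow is graphical at $\RP^n$. By Theorem \ref{thm:closing}, no Legendrian that is $C^1$-close to $\RP^n$ has a proper chord. The exceptional case of that theorem therefore occurs, and $C^{0,\beta}$ cannot be replaced by $C^1$ in any closing lemma for proper chords.

\subsection{An aperiodic local model}

Let $v\in\R^{n+1}$ have rationally independent coordinates. Choose a smooth star-shaped domain $D\subset\R^{n+1}$ whose boundary contains an open piece $B$ of the hyperplane $\{\langle\mu,v\rangle=1\}$. Put
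$$Y=T^{n+1}_\theta\times\partial D_\mu,\qquad \alpha=\langle\mu,d\theta\rangle,\qquad \Lambda=\{0\}\times\partial D.$$
Over $B$ the Reeb flow is $(\theta,\mu)\mapsto(\theta+tv,\mu)$, which has no periodic orbits. A Legendrian that is $C^1$-close to $\Lambda$ is a graph over $\partial D$. A chord of it that starts over $B$ has the same $\mu$ at both ends, and would thus be a periodic orbit. Hence there is no such chord.

In this example the chords of $\Lambda$ all lie over $\partial D\setminus B$. To exclude the remaining case in Remark \ref{rem:short}, one must therefore either perturb the contact form or make global use of the fact that $\Lambda$ is closed.

\end{document}
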